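\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Universality and negativity for generalized quantum theta bases]
{Universality and Negativity for Generalized Quantum Theta Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

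\begin{document}

\begin{abstract}
Generalized quantum theta functions are positive in the roots of the
exchange polynomials, and their classical limits are positive in the
exchange coefficients. We show that the common strengthening of these
two statements is false for every exchange degree $r\ge2$, even when
only one exchange relation is not binomial. A single $7\times7$
exchange matrix gives negative theta coefficients and negative
structure constants for all $r$. The proof rests on a universality
theorem: to any finite order, a scattering diagram with arbitrarily many
vertices carrying a polynomial $P$ is a local diagram of a seed with
exactly one such vertex. For the quadratic exchange polynomials of
Chekhov and Shapiro, negativity already appears in a cluster chart of an
acyclic seed of rank three. It survives evaluation at suitable positive
coefficients. Positivity for cluster monomials is not decided here.
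\end{abstract}

\maketitle

\section{Introduction}

Positivity has guided the study of cluster algebras since the work of
Fomin and Zelevinsky \cite{FZ}. Gross, Hacking, Keel, and Kontsevich
proved that theta functions have nonnegative coefficients and
nonnegative structure constants \cite{GHKK}. This theorem has been
extended in two directions. Davison and Mandel proved it for the
skew-symmetric quantum cluster algebras of Berenstein and Zelevinsky
\cite{BZ,DM}. Burcroff, Lee, and Mou proved it for the generalized
cluster algebras of Chekhov and Shapiro \cite{CS,BLM}, coefficient by
coefficient in the exchange polynomials.

Generalized quantum cluster algebras \cite{BCDX} combine the two
directions. Yang and Ye constructed their scattering diagrams and theta
functions, and proved positivity in the quantum parameter $t$ and the
\emph{roots} of the exchange polynomials \cite{YY}. They stress that this
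is weaker than positivity in $t$ and the \emph{coefficients} of those
polynomials. The stronger property would contain both the theorem of
Davison and Mandel and, for these seeds, that of Burcroff, Lee, and Mou.

One obstruction is already visible in the literature. Setting all
interior exchange coefficients to zero gives a skew-symmetrizable quantum
cluster algebra. For the degrees $(2,3)$, Lee, Li, Rupel, and Zelevinsky
found a quantum greedy element with a negative coefficient \cite{LLRZ},
and Cheung, Fr\'ias-Medina, and Magee observed the same phenomenon for
theta functions \cite{CFM}. In rank two this obstruction needs two
degrees, neither dividing the other \cite{Tang2}. It does not apply to
two basic families: seeds with only binomial and quadratic exchange
relations, as in \cite{CS}, and seeds with a single relation of higher
degree. We show that positivity fails in both.

\subsection*{Setting and main results}

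We use the normalization $\widetilde B^T\Lambda=[I_n\mid0]$ of
\cite{YY}. Vertex $i$ carries a polynomial
\[
 P_i(T)=\sum_{s=0}^{r_i}z_{i,s}T^s,\qquad
 z_{i,0}=z_{i,r_i}=1,\qquad z_{i,s}=z_{i,r_i-s},
\]
whose interior coefficients are formal variables. The vertex is
\emph{ordinary} if $r_i=1$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item \emph{One higher-degree vertex is universal.}
Suppose that every vertex of a seed $S$ is ordinary or carries a fixed
polynomial $P$. To any prescribed order, the scattering diagram of $S$
is the local diagram, at a suitable point, of a seed in which one vertex
carries $P$ and all others are ordinary. The exchange matrix of the new
seed does not depend on $P$ (Theorem~\ref{thm:universal}).

\item \emph{Negativity in every degree.}
There is an explicit skew-symmetric $7\times7$ matrix with the following
property. For every $r\ge2$, the seed with this matrix and degrees
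$(r,1,1,1,1,1,1)$ has a theta coefficient and a structure constant
outside $\ZZ_{\ge0}[t^{\pm1},\mathbf z]$
(Theorem~\ref{thm:every-degree}). Thus there is no degree $r\ge2$ for
which root positivity of theta functions can be improved in general to
positivity in the exchange coefficients.

\item \emph{Quadratic relations in rank three.}
Place the polynomials $1+z_iT+T^2$ on a path with three vertices. Some
theta function has, in a cluster chart, a coefficient whose $z_1z_2$-part
is
\[
 t^4+3t^2-1+3t^{-2}+t^{-4}.
\]
Up to a power of $t$, the same polynomial occurs in a structure constant
(Theorem~\ref{thm:quadratic}).
\end{enumerate}

The negative coefficients are not an effect of keeping $\mathbf z$
formal. They remain after evaluation at small positive real numbers,
and at suitable elements of $\ZZ_{\ge0}[t^{\pm1}]$
(Corollary~\ref{cor:evaluation}).

These results concern theta functions. We do not settle the harder
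question of whether quantum \emph{cluster monomials} are positive in the
exchange coefficients in every cluster. That statement is known in rank
two \cite{Rupel}, and we do not claim that our examples are cluster
monomials.

\subsection*{Method and relation to previous results}

The main construction attaches several pairs of ordinary vertices to one
vertex carrying $P$. Each pair produces a new copy of the wall of $P$.
We must prove that these copies interact as independent initial walls,
with no further incoming contribution. Inside each pair we use a very
large number of arrows. This keeps the flow towards the attractor point
in a region where the possible wall degrees satisfy simple linear
inequalities, and a sign argument then excludes every further
contribution.

The description of a consistent diagram by factorizations of one group
element, and the use of the attractor flow, are due to Kontsevich and
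Soibelman \cite{KS}; see also \cite{GHKK,AB}. The pairs of vertices were
suggested by the rank-two greedy elements of \cite{LLZ} whose
denominator exponents do not exceed the number of arrows.

For $r\ge3$, universality reduces the problem to the known polynomial
$t^2-1+t^{-2}$ of \cite{LLRZ}. For $r=2$ there is no cubic term in the
initial data. We find one in the limiting wall of an affine rank-two
diagram and scatter it against a third quadratic wall.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up local wall elements, the flow lemma, and
mutation. Section~\ref{sec:universal} proves universality.
Section~\ref{sec:walls} computes the negative wall coefficients.
Section~\ref{sec:theta} transfers them to theta functions and gives a
rank-two example. Appendix~\ref{app} lists the external inputs.

\section{Quantum scattering diagrams}\label{sec:prelim}

\subsection{Seeds and wall elements}

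Let $M$ be a lattice with an integral skew form $\Lambda$. The quantum
torus has product $x^ax^b=t^{\Lambda(a,b)}x^{a+b}$. We write
\[
 \{k\}:=t^k-t^{-k},\qquad m(v):=\Lambda(v,m)\quad(m,v\in M_\RR).
\]
A \emph{seed} $S$ consists of vectors $v_1,\ldots,v_n\in M$, its
\emph{vertices}, and exchange polynomials $P_1,\ldots,P_n$. The $v_i$ are
the columns of $\widetilde B$. Compatibility gives vectors $e_j^*\in M$
with $e_j^*(v_i)=\delta_{ij}$. Every integral skew-symmetric matrix
arises as $(\Lambda(v_i,v_j))$, for example with principal coefficients.
We therefore specify seeds by these pairings. Several vertices may carry
the same polynomial.

Elements of $\Gamma_S:=\sum_i\ZZ_{\ge0}v_i$ are called \emph{degrees}.
The \emph{order} of a degree is the sum of its coordinates. We write
$v'\le v$ if $v-v'\in\Gamma_S$. For $\log P(T)=\sum_kp_kT^k$, put
\[
 \Phi_P(X):=\exp\Bigl(\sum_{k\ge1}\frac{p_k}{\{k\}}X^k\Bigr),
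 \qquad \Phi_i:=\Phi_{P_i}(x^{v_i}).
\]
The diagram $\mathfrak D_S$ of \cite[Section~6]{YY} is the consistent
diagram in $M_\RR$ with initial walls $(\{m(v_i)=0\},\Phi_i)$ and with
all other walls outgoing. A wall of degree $v$ is a cone in
$\{m(v)=0\}$, and it is outgoing if it does not contain $v$. A path
$\gamma$ crosses it with exponent $\sgn\Lambda(v,-\dot\gamma)$. Later
crossings are multiplied on the left.

We shall use the following consequence of
$[x^a,x^b]=\{\Lambda(a,b)\}x^{a+b}$. If $\log F=\sum_kh_kx^{kv}$ and
$\Lambda(v,p)=c$, then
\begin{equation}\label{eq:Ad}
 \Ad_F(x^p)=\sum_{k\ge0}a_kx^{p+kv},\qquad
 \sum_{k\ge0}a_kT^k=\exp\Bigl(\sum_{k\ge1}\{kc\}h_kT^k\Bigr).
\end{equation}

\subsection{Local elements}

Let $G$ be the group of series $1+\sum_{0\ne v\in\Gamma_S}c_vx^v$ over
$\QQ(t)[\mathbf z]$. For $m\in M_\RR$, let $G_m^+$, $G_m^0$, $G_m^-$ be
the subgroups whose nonconstant terms have $m(v)>0$, $m(v)=0$, $m(v)<0$,
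respectively. By induction on the order, each $g\in G$ factors uniquely
as
\[
 g=g_+\,[g]_m\,g_-,\qquad g_\pm\in G_m^\pm,\quad [g]_m\in G_m^0.
\]
We record three properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item To any given order, $[g]_{m+\eps m'}=[[g]_m]_{m'}$ for all small
$\eps>0$.
\item Suppose that $g$ is supported on a submonoid $\Gamma'$, and let $I$
be a proper ideal of $\Gamma'$. Setting $x^v=0$ for $v\in I$ commutes
with $[\,\cdot\,]_m$ and with $\log$.
\item The coefficient of $x^v$ in $\log g$ is an additive function of
$g\in G_v^0$.
\end{enumerate}
The first two follow from uniqueness. The third follows from the
Baker--Campbell--Hausdorff formula, because $[x^a,x^b]=0$ when $a+b=v$
and $\Lambda(a,v)=0$.

Let $\pp_S\in G$ be the path product from the positive chamber to the
negative chamber. Define the \emph{local element} at $m$ and its
coefficients by
\[
 f_m=f_m^S:=[\pp_S]_m,\qquad \log f_m=\sum_vh_v(m)x^v.
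\]
Note that $h_v(m)\ne0$ implies $m(v)=0$. The next lemma is standard
\cite{KS,GHKK}; we include the proof to fix signs.

\begin{lemma}[Local elements and incoming data]\label{lem:local}
Let $m_0$ be a point of the open positive chamber.
\begin{enumerate}[label=\textup{(\roman*)}]
\item To any given order, $f_m$ is the product along a short path from
$m+\eps m_0$ to $m-\eps m_0$.
\item The element $g=\pp_S$ is characterized by the following condition:
for every degree $v\ne0$,
\begin{equation}\label{eq:incoming}
 \log[g]_v\ \text{ and }\ \sum_i\log\Phi_i\
 \text{ have the same coefficient of }x^v.
\end{equation}
The conditions of order at most $N$ determine $\pp_S$ to order $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $\pp_S$ along a small admissible perturbation of the line
$s\mapsto m-sm_0$. Walls crossed before the short path have $m(v)<0$.
Walls crossed on it have $m(v)=0$, and later walls have $m(v)>0$. This
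proves (i).

Take $m=v$ in (i). By (F3), the coefficient $h_v(v)$ is the sum of the
contributions of the walls through $v$ whose degree is parallel to $v$.
Such walls are not outgoing, so they are initial. This gives
\eqref{eq:incoming}. Finally, suppose that two elements of $G$ agree
below the order of $v$ and differ by $cx^v$ in degree $v$. Then their
coefficients in \eqref{eq:incoming} differ by $c$. Uniqueness follows by
induction.
\end{proof}

By (F2) and Lemma~\ref{lem:local}(ii), the restriction of $\pp_S$ to the
degrees spanned by a subset of the vertices is the element $\pp$ of the
corresponding subseed.

\subsection{The attractor flow}

\begin{lemma}[Flow lemma]\label{lem:flow}
Suppose that $m(v)=0$ and $h_v(m)\ne h_v(v)$. Then there are $s\ge0$ and
a decomposition $v=v^1+\cdots+v^k$ into $k\ge2$ nonzero degrees such that
\[
 h_{v^j}(m+sv)\ne0\quad\text{for all }j,
 \qquad \Lambda(v^1,v)\ne0.
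\]
\end{lemma}

\begin{proof}
Assume that no such data exist, and fix $s\ge0$. Let $\Gamma'$ be the
monoid generated by the support of $\log f_{m+sv}$. If $v\notin\Gamma'$,
then $h_v$ vanishes near $m+sv$ by (F1). Otherwise let $I$ be the ideal
of elements of $\Gamma'$ that are not summands of $v$ in $\Gamma'$. By
assumption, every element of $\Gamma'\setminus I$ pairs to zero with $v$.
Thus $[f_{m+sv}]_{\pm v}=f_{m+sv}$ modulo $I$. In both cases (F1) and
(F2) show that $s\mapsto h_v(m+sv)$ is locally constant. It is therefore
constant on $[0,\infty)$.

For large $s$, property (F1) gives $f_{m+sv}=[f_v]_m$ to the order of
$v$. In the factorization $f_v=g_+[f_v]_mg_-$, all factors lie in
$G_v^0$. The series $\log g_\pm$ have no term in $x^v$, since $m(v)=0$.
By (F3), $h_v(m+sv)=h_v(v)$, a contradiction.
\end{proof}

\subsection{Mutation on a half-space}

For an ordinary vertex $v_k$, let $\mu_k^+S$ be the seed with the same
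exchange polynomials and with vertices
\[
 -v_k,\qquad v_i+[-\Lambda(v_k,v_i)]_+v_k\quad(i\ne k),
\]
where $[c]_+=\max(c,0)$.

\begin{lemma}\label{lem:mutation}
If $m(v_k)>0$, then $f_m^S=f_m^{\mu_k^+S}$. In particular, this element
is supported on $\Gamma_S\cap\Gamma_{\mu_k^+S}$.
\end{lemma}

\begin{proof}
Consider the isometry $A_k(m)=m+m(v_k)v_k$. By the mutation theorem
\cite[Section~7]{YY}, it carries the part of $\mathfrak D_S$ in
$\{m(v_k)>0\}$, up to equivalence, to the corresponding part of the
diagram with vertices $-v_k$ and $v_i+[\Lambda(v_k,v_i)]_+v_k$. Applying
$A_k^{-1}$ to these vertices gives $\mu_k^+S$. So $\mathfrak D_S$ and
$\mathfrak D_{\mu_k^+S}$ have the same wall elements on the open
half-space. Their degrees lie in both monoids. Hence the short paths of
Lemma~\ref{lem:local}(i) for the two seeds start and end on the same
sides of all walls through $m$, and give the same product.
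\end{proof}

\section{Universality of one higher-degree vertex}\label{sec:universal}

\subsection{Local copies of a seed}

\begin{definition}\label{def:occurs}
A seed $S$ \emph{occurs in} a seed $\widetilde S$ \emph{to order $N$} if
there are an injective additive map
$\iota:\Gamma_S\to\Gamma_{\widetilde S}$ preserving $\Lambda$ and a point
$m_*$ such that
\[
 \iota(\Gamma_S)=\{v\in\Gamma_{\widetilde S}:m_*(v)=0\},
 \qquad f^{\widetilde S}_{m_*}\equiv\iota(\pp_S).
\]
The congruence holds in all degrees $\iota(v)$ with $v$ of order at most
$N$.
\end{definition}

Given a point $m$ for $S$, choose $\widetilde m$ with
$\widetilde m(\iota v)=m(v)$ for all $v$. Then (F1) gives
\begin{equation}\label{eq:copy}
 f^{\widetilde S}_{m_*+\eps\widetilde m}\equiv\iota(f^S_m)
 \qquad(0<\eps\ll1).
\end{equation}
Thus, to order $N$, the walls of $\mathfrak D_{\widetilde S}$ through
$m_*$ form a copy of $\mathfrak D_S$. Taking $\eps$ generic in
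\eqref{eq:copy} shows that occurrence is transitive, provided the second
occurrence holds to a sufficiently large order.

\begin{theorem}[Universality]\label{thm:universal}
Suppose that the vertices $v_1,\ldots,v_k$ of $S$ carry a polynomial $P$
and that the remaining vertices $\xi_1,\ldots,\xi_l$ are ordinary. For
every $N$, the seed $S$ occurs to order $N$ in a seed $\widetilde S$ with
one vertex carrying $P$ and all other vertices ordinary. The exchange
matrix of $\widetilde S$ is independent of $P$.
\end{theorem}

We first remove the arrows between the vertices $v_a$, and then merge
these vertices.

\begin{lemma}[Removing arrows]\label{lem:remove}
The seed $S$ occurs, to all orders, in a seed $S'$ of the same kind whose
$k$ vertices carrying $P$ pair to zero with one another.
\end{lemma}

\begin{proof}
The seed $S'$ has vertices $v_a'$ carrying $P$, ordinary vertices
$\xi_j$, and an ordinary vertex $\rho_{ab}$ for every pair with
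$\Lambda(v_a,v_b)>0$. The pairings of $\xi_j$ with $v'_a$ and $\xi_{j'}$
are copied from $S$. Put
\[
 \Lambda(\rho_{ab},v_a')=-1,\qquad
 \Lambda(\rho_{ab},v_b')=\Lambda(v_a,v_b),
\]
and let all other pairings vanish.

Apply $\mu^+$ at every $\rho_{ab}$. The resulting seed has vertices
$\alpha_a:=v_a'+\sum_b\rho_{ab}$, $\xi_j$, and $-\rho_{ab}$. The subseed
formed by the $\alpha_a$ and $\xi_j$ has the same pairings as $S$. Choose
$m_*$ vanishing on this subseed, with the numbers $m_*(\rho_{ab})$
positive and linearly independent over $\QQ$. The degrees on which $m_*$
vanishes are exactly those of the subseed. By Lemma~\ref{lem:mutation}
and (F2), $f^{S'}_{m_*}$ is the element $\pp$ of this subseed.
\end{proof}

\subsection{The merged seed}\label{sec:merged}

We may now assume that
\begin{equation}\label{eq:coboundary}
 \Lambda(v_a,v_b)=c_a-c_b\qquad(1\le a,b\le k)
\end{equation}
for some integers $c_a\ge0$. Lemma~\ref{lem:remove} gives $c_a=0$; the
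extra freedom will shorten our explicit example. Choose an integer $c$
with $c+\Lambda(v_a,\xi_j)\ge0$ for all $a,j$. Let $K>N$ be a large
integer, and put $K_a=K+c_a$.

The seed $\widetilde S$ has one vertex $y$ carrying $P$, and ordinary
vertices $u_a$, $w_a$, $\xi_j$. The pairings among the $\xi_j$ are copied
from $S$. Put
\begin{equation}\label{eq:gadget}
\begin{gathered}
 \Lambda(u_a,y)=-1,\qquad \Lambda(u_a,w_a)=K_a,\qquad
 \Lambda(w_a,y)=K_a-1,\\
 \Lambda(y,\xi_j)=-c,\qquad \Lambda(w_a,\xi_j)=c+\Lambda(v_a,\xi_j),
\end{gathered}
\end{equation}
and let all other pairings vanish. Set
\[
 \delta_a:=u_a+w_a,\qquad \alpha_a:=y+\delta_a.
\]
Then $\Lambda(\delta_a,y)=K_a-2$ and $\Lambda(\delta_a,\delta_b)=0$.
Hence the map $\iota(v_a)=\alpha_a$, $\iota(\xi_j)=\xi_j$ preserves
$\Lambda$.

Write a degree of $\widetilde S$ as
\[
 v=ny+\sum_a(i_au_a+j_aw_a)+\xi,\qquad \xi\in\sum_j\ZZ_{\ge0}\xi_j.
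\]
Regarded as a point of $M_\RR$, it satisfies
\begin{equation}\label{eq:velocity}
 v(u_a)=K_aj_a-n,\qquad v(w_a)\ge K_a(n-i_a)-n.
\end{equation}
Define the open convex cone
\[
 \Theta_a:=\{m:\ m(u_a)>0,\ m(w_a)>0\}.
\]

\begin{lemma}[Degrees in $\Theta_a$]\label{lem:cone}
Let $m\in\Theta_a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $f_m^{\widetilde S}=f_m^{\widetilde S_a}$, where
$\widetilde S_a$ is obtained from $\widetilde S$ by replacing
$y,u_a,w_a$ with $\alpha_a,-u_a,-w_a$.
\item If $h_v(m)\ne0$ and $n\le N$, then $j_a\le i_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only vertex on which $\Lambda(u_a,\cdot)$ is negative is $y$. So
$\mu^+$ at $u_a$ replaces $y,u_a$ with $y+u_a,-u_a$. Next,
\[
 \Lambda(w_a,y+u_a)=-1,\qquad \Lambda(w_a,-u_a)=K_a,\qquad
 \Lambda(w_a,\xi_j)\ge0.
\]
Applying $\mu^+$ at $w_a$ therefore gives $\widetilde S_a$. Part (i)
follows from Lemma~\ref{lem:mutation}.

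By (i), $h_v(m)\ne0$ implies $v\in\Gamma_{\widetilde S_a}$, and hence
$j_a\le n$. Suppose that (ii) fails. Among all $m\in\Theta_a$, take a
counterexample $v$ of least order. Then $i_a<j_a\le n$, so
\[
 j_a\ge1,\qquad n-i_a\ge1.
\]
Since $K_a>n$, formula \eqref{eq:velocity} gives $v\in\Theta_a$. Thus
$m+sv\in\Theta_a$ for all $s\ge0$. The degree $v$ involves both $y$ and
$w_a$, so $h_v(v)=0$. Lemma~\ref{lem:flow} writes $v$ as a sum of smaller
degrees that occur at a point of $\Theta_a$. Each of them satisfies (ii).
So does their sum, a contradiction.
\end{proof}

\subsection{Absence of further incoming walls}

We now fix $K$. Consider degrees
\begin{equation}\label{eq:pair}
 v=\sum_an_a\alpha_a+\xi,\qquad
 v'=n'y+\sum_ad_a\delta_a+\xi'\le v,
\end{equation}
where $\iota^{-1}(v)$ has order at most $N$. Put $n=\sum_an_a$ and
$d=\sum_ad_a$, and assume $n\ge1$. By \eqref{eq:gadget},
\[
 \Lambda(v',v)=(K-2)\,n\,(d-n')+E(v',v),
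\]
where $E(v',v)$ does not depend on $K$. There are only finitely many such
pairs. We can therefore choose $K>N$ so large that
\begin{equation}\label{eq:sign}
 d\ne n'\quad\Longrightarrow\quad \sgn\Lambda(v',v)=\sgn(d-n').
\end{equation}

\begin{proposition}[Merging vertices]\label{prop:merge}
If $K>N$ satisfies \eqref{eq:sign}, then $S$ occurs in $\widetilde S$ to
order $N$.
\end{proposition}

\begin{proof}
Choose $\tau_a\in(0,1)$ such that $1,\tau_1,\ldots,\tau_k$ are linearly
independent over $\QQ$. Let $m_*$ satisfy
\[
 m_*(y)=-1,\qquad m_*(u_a)=\tau_a,\qquad m_*(w_a)=1-\tau_a,\qquad
 m_*(\xi_j)=0.
\]
Then $m_*$ lies in every $\Theta_a$. It vanishes on a degree exactly when
$i_a=j_a$ for all $a$ and $\sum_aj_a=n$, that is, on $\iota(\Gamma_S)$.

By Lemma~\ref{lem:local}(ii) for $S$, it suffices to check
\eqref{eq:incoming} for $g=f_{m_*}$ and the vertices $\alpha_a,\xi_j$.
Let $v=\sum_an_a\alpha_a+\xi$ come from a degree of order at most $N$.

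Suppose first that $n_b=0$ for all $b\ne a$. The vectors
$\alpha_a,\xi_1,\ldots,\xi_l$ form a subseed of $\widetilde S_a$ on which
$m_*$ vanishes. By Lemma~\ref{lem:cone}(i) and (F2), the restriction of
$f_{m_*}$ to the degrees of this subseed is its element $\pp$. Hence
\eqref{eq:incoming} holds at $v$.

Suppose now that at least two of the $n_a$ are nonzero. By (F1), we must
show that $h_v(m_*+\eps v)=0$ for small $\eps>0$. Assume otherwise. In
$\widetilde S$ we have $h_v(v)=0$. Lemma~\ref{lem:flow} therefore gives a
point $m=m_*+sv$ with $s>0$, and a decomposition of $v$ into degrees $v'$
with $h_{v'}(m)\ne0$, at least one of which has $\Lambda(v',v)\ne0$.

If $n_a>0$, then $1\le n_a\le n-1$. By \eqref{eq:velocity} we have
$v\in\Theta_a$, and hence $m\in\Theta_a$. Lemma~\ref{lem:cone}(ii) shows
that every summand has $j_a\le i_a$. Equality holds for the sum $v$, so
it holds for every summand. If $n_a=0$, both coordinates vanish in every
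summand. Thus each summand $v'$ has the form \eqref{eq:pair}, and
\[
 0=m(v')=(d-n')+s\,\Lambda(v',v).
\]
By \eqref{eq:sign}, this forces $d=n'$ and $\Lambda(v',v)=0$ for every
summand. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Lemma~\ref{lem:remove}. Then apply Proposition~\ref{prop:merge} to
$S'$, with a sufficiently large order, and use transitivity. None of the
choices involves $P$.
\end{proof}

\section{Negative wall coefficients}\label{sec:walls}

Put
\[
 \Omega_v(m):=\{1\}\,h_v(m).
\]
We call $m$ \emph{general for $v$} if $m(v)=0$ and $m(v')\ne0$ for all
degrees $0<v'<v$.

Let $S_0$ be the seed with three vertices and
\[
 \Lambda(v_2,v_1)=\Lambda(v_2,v_3)=1,\qquad \Lambda(v_1,v_3)=0.
\]
For any exchange polynomials,
\begin{equation}\label{eq:acyclic}
 \pp_{S_0}=\Phi_2\Phi_1\Phi_3.
\end{equation}
Indeed, for $v=av_1+bv_2+cv_3$ we have $v(v_2)=a+c$ and
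$v(v_1)=v(v_3)=-b$. So $[\Phi_2\Phi_1\Phi_3]_v$ equals $\Phi_2$ if
$a+c=0$, the commuting product $\Phi_1\Phi_3$ if $b=0$, and $1$
otherwise. Lemma~\ref{lem:local}(ii) applies.

\subsection{Exchange degree at least three}

The product \eqref{eq:acyclic} and its factorizations make sense for
arbitrary polynomials with constant term $1$. Take $P_1=1+aT^i$,
$P_2=1+bT^j$, and $v=iv_1+jv_2$. Modulo degrees that are not at most $v$,
direct multiplication gives
\begin{equation}\label{eq:two-blocks}
 \Phi_2\Phi_1\equiv
 \Phi_1\Bigl(1+ab\,\frac{\{ij\}}{\{i\}\{j\}}\,x^v\Bigr)\Phi_2.
\end{equation}
This is the factorization at any $m$ with $m(v)=0$ and $m(v_1)>0$.

\begin{proposition}\label{prop:cubic}
Let all vertices of $S_0$ carry $P=\sum_{s=0}^rz_sT^s$, with $r\ge3$, and
let $v=2v_1+3v_2$. There is a point $m$, general for $v$, at which the
part of $\Omega_v(m)$ of lowest total degree in $\mathbf z$ is
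\[
 z_2z_3\,(t^2-1+t^{-2}).
\]
Here $z_3=1$ if $r=3$.
\end{proposition}

\begin{proof}
Take $m(v_1)=3$ and $m(v_2)=-2$. By \eqref{eq:acyclic}, $\Omega_v(m)$ is
a linear combination of the six products of an element of
$\{z_2,z_1^2\}$ with an element of $\{z_3,z_1z_2,z_1^3\}$. By
\eqref{eq:two-blocks}, the coefficient of $z_2\cdot z_3$ is
\[
 \frac{\{1\}\{6\}}{\{2\}\{3\}}=t^2-1+t^{-2}.
\]
Since $r\ge3$, both $z_1$ and $z_2$ are variables. The other five
products therefore have total degree at least three.
\end{proof}

\subsection{Quadratic exchange polynomials}

Now let $P_i=1+z_iT+T^2$ for $i=1,2,3$. Put $\delta=v_1+v_2$, and choose
$m_1$ with
\[
 m_1(v_1)=1,\qquad m_1(v_2)=-1,\qquad m_1(v_3)=0.
\]
The element $F:=[\Phi_2\Phi_1]_{m_1}$ is the limiting wall of the affine
subseed $\{v_1,v_2\}$. Write $\log F=\sum_kh_kx^{k\delta}$.

\begin{lemma}[The affine wall]\label{lem:affine}
We have
\[
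 h_1=\frac{z_1z_2}{\{1\}},\qquad
 h_2\big|_{z_1=z_2=0}=\frac{\{4\}}{\{2\}^2},\qquad
 h_3=\frac{(z_1^3-3z_1)(z_2^3-3z_2)}{3\{3\}}.
\]
\end{lemma}

\begin{proof}
The first two formulas are \eqref{eq:two-blocks} with $i=j=1$ and
$i=j=2$.

Write $z_i=\zeta_i+\zeta_i^{-1}$. By root positivity
\cite{DM}, \cite[Section~6]{YY}, the element $F$ is a product of
plethystic factors $\mathbb E(-t^a\eta\,x^{k\delta})$, where $\eta$ is a
Laurent monomial in $\zeta_1,\zeta_2$. The logarithm of such a factor is
a series in $x^{k\delta}$ with first term $t^a\eta\,x^{k\delta}/\{1\}$.
For $a=0$ the factor is $\Phi_{1+T}(\eta\,x^{k\delta})$. The formula for
$h_1$ shows that there are exactly four factors with $k=1$. They have
$a=0$ and $\eta=\zeta_1^{\pm1}\zeta_2^{\pm1}$. Hence
\[
 h_3=\frac{(\zeta_1^3+\zeta_1^{-3})(\zeta_2^3+\zeta_2^{-3})}{3\{3\}}
     +\frac{H}{\{1\}},\qquad
 H\in\ZZ_{\ge0}[t^{\pm1},\zeta_1^{\pm1},\zeta_2^{\pm1}].
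\]

Set $\zeta_1=\zeta_2=1$. By \eqref{eq:Ad}, the limit of
$\sum_k\{k\}h_kT^k$ at $t=1$ is the logarithm of the classical wall
function. For the two initial functions $(1+T)^2$, that wall function is
$(1-T)^{-4}$ \cite[Example~1.6]{GPS}. Comparing the coefficients of $T^3$
gives $\frac43+3H(1,1,1)=\frac43$. So $H=0$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Let $v=3v_1+3v_2+2v_3$. There is a point $m$, general for $v$, such that
\[
 \Omega_v(m)=z_1z_2\,(t^4+3t^2-1+3t^{-2}+t^{-4})
 +\text{terms of total degree at least four in }\mathbf z.
\]
\end{proposition}

\begin{proof}
Write $\Phi_2\Phi_1=g_+Fg_-$ at $m_1$. Then
\[
 \pp_{S_0}=g_+\,(F\Phi_3)\,(\Phi_3^{-1}g_-\Phi_3),
\]
so $f_{m_1}=F\Phi_3$. Choose $m_2$ with $m_2(\delta)=-2$ and
$m_2(v_3)=3$. For small $\eps>0$, the point $m=m_1+\eps m_2$ is general
for $v$. Since $F\in G^-_{m_2}$, property (F1) gives, to the order of $v$,
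\[
 f_m=[F\Phi_3]_{m_2}=[F\Phi_3F^{-1}]_{m_2}.
\]

Changing the signs of $z_i$ and $x^{v_i}$ simultaneously preserves
$\pp_{S_0}$. Thus $\Omega_v(m)$ is odd in $z_1$ and in $z_2$, and even in
$z_3$. Its only term of degree less than four is a multiple of $z_1z_2$.
To compute this term we may set $z_3=0$.

Work modulo degrees whose $v_3$-coordinate exceeds two. Then
$\Phi_3=1+x^{2v_3}/\{2\}$, and
\[
 F\Phi_3F^{-1}=1+\frac{\Ad_F(x^{2v_3})}{\{2\}}.
\]
Products of nonconstant terms vanish here, so $h_v(m)$ is the coefficient
of $x^v$ on the right. Since $\Lambda(\delta,2v_3)=2$, formula
\eqref{eq:Ad} gives
\[
 \Omega_v(m)\big|_{z_3=0}=\frac{\{1\}}{\{2\}}
 \Bigl(\{6\}h_3+\{2\}\{4\}h_1h_2+\tfrac16\{2\}^3h_1^3\Bigr).
\]
By Lemma~\ref{lem:affine}, the coefficient of $z_1z_2$ is
\[
 3\,\frac{\{1\}\{6\}}{\{2\}\{3\}}+\frac{\{4\}^2}{\{2\}^2}
 =3(t^2-1+t^{-2})+(t^2+t^{-2})^2.
\]
This is the stated polynomial.
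\end{proof}

\section{Theta functions and structure constants}\label{sec:theta}

\subsection{From walls to theta functions}

For $p\in M$ and a general endpoint $Q$, the theta function
$\vartheta_{p,Q}=x^p+\sum_{v\ne0}c_vx^{p+v}$ is the sum of the final
monomials of broken lines. A segment with exponent $p'$ has velocity
$-p'$. Moving $Q$ along a path conjugates $\vartheta_{p,Q}$ by the path
product. The structure constants are defined by
\[
 \vartheta_{p,Q}\vartheta_{p',Q}
 =\sum_{v\in\Gamma_S}\alpha(p,p';p+p'+v)\,\vartheta_{p+p'+v,Q},
\]
and do not depend on $Q$; see \cite{DM} and \cite[Sections~2 and~6]{YY}.

Let $v$ be a degree with coprime coordinates, and let $m$ be general for
$v$. Let $U$ be the open convex cone of points having the same sign as
$m$ on every degree $0<v'<v$. Put
\[
 U^\pm:=\{Q\in U:\ \pm Q(v)>0\}.
\]
Call $p\in M$ \emph{deep} if $p+v'\in U$ for all $0\le v'\le v$. Deep
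points exist with any prescribed integer value of $p(v)$. Indeed, the
coordinates of $v$ are coprime, and we may add a large multiple of a
lattice point of $U$ that vanishes on $v$.

\begin{lemma}[Detection of a wall]\label{lem:detect}
Ignore all increments that are not at most $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p$ is deep, $p(v)=\pm1$, and $Q\in U^\mp$, then
$\vartheta_{p,Q}\equiv x^p+\Omega_v(m)x^{p+v}$.
\item If $p,p'$ are deep, $p(v)=1$, and $p'(v)=-2$, then
\[
 \alpha(p,p';p+p'+v)=t^{\Lambda(p+v,p')}\,\Omega_v(m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that $\vartheta_{p,Q}\equiv x^p$ when $p$ is deep,
$Q\in U$, and $p(v)Q(v)>0$. Consider a broken line with final exponent
$p+v'$, where $0<v'\le v$. Its last bend lies at a point
$Q+s(p+v')\in U$ with $s>0$. This point vanishes on the degree added at
the bend. That degree must therefore be $v$, and so $v'=v$. But the value
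of the point on $v$ is then $Q(v)+s\,p(v)\ne0$. This proves the claim.

The path product from $U^+$ to $U^-$ is $f_m\equiv1+h_v(m)x^v$.
Conjugating $x^p$ by this element or by its inverse gives (i).

For (ii), take $Q\in U^-$. The point $p+p'$ is deep, so the claim gives
$\vartheta_{p',Q}\equiv x^{p'}$ and $\vartheta_{p+p',Q}\equiv x^{p+p'}$.
By (i),
\[
 \vartheta_{p,Q}\vartheta_{p',Q}-t^{\Lambda(p,p')}\vartheta_{p+p',Q}
 \equiv t^{\Lambda(p+v,p')}\,\Omega_v(m)\,x^{p+p'+v}.
\]
Theta functions are unitriangular with respect to monomials, and (ii)
follows.
\end{proof}

\subsection{Failure of positivity}

For $r\ge2$, let $S_r$ be the seed with vertices
$y,u_1,w_1,u_2,w_2,u_3,w_3$, in this order, and with matrix of pairings
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}
 0&1&-10&1&-11&1&-10\\
 -1&0&11&0&0&0&0\\
 10&-11&0&0&0&0&0\\
 -1&0&0&0&12&0&0\\
 11&0&0&-12&0&0&0\\
 -1&0&0&0&0&0&11\\
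 10&0&0&0&0&-11&0
 \end{pmatrix}.
\end{equation}
The vertex $y$ carries the reciprocal polynomial $\sum_{s=0}^rz_sT^s$.
The other six vertices are ordinary.

\begin{theorem}[Negativity in every degree]\label{thm:every-degree}
For every $r\ge2$, the seed $S_r$ has a theta function $\vartheta_{p,Q}$
with a coefficient whose part of lowest total degree in $\mathbf z$ is
\[
 \begin{cases}
 z_1^2\,(t^4+3t^2-1+3t^{-2}+t^{-4}),&r=2,\\
 z_2z_3\,(t^2-1+t^{-2}),&r\ge3.
 \end{cases}
\]
The same coefficient, multiplied by a power of $t$, is a structure
constant. Neither lies in $\ZZ_{\ge0}[t^{\pm1},\mathbf z]$.
\end{theorem}

\begin{proof}
Let all three vertices of $S_0$ carry the given polynomial. Condition
\eqref{eq:coboundary} holds with $(c_1,c_2,c_3)=(0,1,0)$. The seed $S_r$
is the merged seed of Section~\ref{sec:merged} with $K=11$. Take $N=8$.
In the notation of \eqref{eq:pair},
\[
 \Lambda(v',v)=9n(d-n')+(d_2n-n'n_2).
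\]
Both $d_2n$ and $n'n_2$ lie between $0$ and $8n$, so \eqref{eq:sign}
holds. By Proposition~\ref{prop:merge}, $S_0$ occurs in $S_r$ to order
eight.

Let $v$ and $m$ be given by Proposition~\ref{prop:cubic} if $r\ge3$. If
$r=2$, use Proposition~\ref{prop:quadratic} with its three coefficients
identified. In each case $v$ has order at most eight, and $\iota(v)$ has
both $2$ and $3$ among its coordinates. The point $m_*+\eps\widetilde m$
of \eqref{eq:copy} is general for $\iota(v)$, and
\[
 \Omega_{\iota(v)}(m_*+\eps\widetilde m)=\Omega_v(m).
\]
Lemma~\ref{lem:detect} finishes the proof.
\end{proof}

For $r=1$ all theta coefficients and structure constants are
nonnegative, for every exchange matrix \cite{DM}. So the range $r\ge2$ in
Theorem~\ref{thm:every-degree} is exact.

\begin{theorem}[Quadratic relations in rank three]\label{thm:quadratic}
Equip the acyclic seed $S_0$ with the polynomials $1+z_iT+T^2$. There are
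$p\in M$ and a point $Q$ in a cluster chamber such that some coefficient
of $\vartheta_{p,Q}$ has $z_1z_2$-part
\[
 t^4+3t^2-1+3t^{-2}+t^{-4}.
\]
Up to a power of $t$, this is also the $z_1z_2$-part of a structure
constant.
\end{theorem}

\begin{proof}
Take $v$ and $m$ from Proposition~\ref{prop:quadratic}. The last
assertion is Lemma~\ref{lem:detect}(ii).

Choose a deep $p$ with $p(v)=-1$ and a general point $Q_0\in U^+$. Then
$\vartheta_{p,Q_0}\equiv x^p+\Omega_v(m)x^{p+v}$. Move the endpoint along
\[
 Q_s=Q_0+s\,e_3^*,\qquad s\ge0.
\]
The values on $v_1$ and $v_2$ are constant, so every wall crossed has
positive $v_3$-coordinate. Also $Q_s(v)>0$ throughout.

Set $z_3=0$. Then all degrees in $\pp_{S_0}$, and hence in all wall
elements, have even $v_3$-coordinate. Modulo degrees that are not at most
$v$, the path product is therefore $1+\sum c_{v'}x^{v'}$, where each $v'$
has $v_3$-coordinate two and $v'\ne v$. Conjugation by this element does
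not change the coefficient of $x^{p+v}$.

It remains to see that $Q_s$ reaches a cluster chamber. The cluster fan
of the affine subseed $\{v_1,v_2\}$ covers the plane except for its
limiting ray \cite[Example~1.6]{GPS}, \cite[Section~8]{YY}. So
$(Q_0(v_1),Q_0(v_2))$ lies in the interior of a chamber reached by
mutations at $v_1$ and $v_2$. The same mutations give a chamber for $S_0$
that projects onto it and has $e_3^*$ as its third generator. This
chamber contains $Q_s$ for large $s$.
\end{proof}

\subsection{Coefficient evaluation}

\begin{corollary}\label{cor:evaluation}
For the seeds of Theorems~\ref{thm:every-degree}
and~\ref{thm:quadratic}, some theta coefficient and some structure
constant have a negative coefficient in $t$ after either of the following
evaluations of all interior exchange coefficients:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $z\mapsto\eps$, for any sufficiently small real $\eps>0$;
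\item $z\mapsto t^k$, for any sufficiently large integer $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Broken-line sums commute with evaluation. Let $e$ be the lowest total
degree in $\mathbf z$ of the polynomial $\Omega_v(m)$ used above. In (i),
its coefficient of $t^0$ becomes $-\eps^e+O(\eps^{e+1})$. In (ii), its
homogeneous parts contribute disjoint powers of $t$, and the coefficient
of $t^{ke}$ is $-1$.
\end{proof}

Part (ii) gives examples among the algebras of \cite{BCDX} whose
prescribed coefficients all lie in $\ZZ_{\ge0}[t^{\pm1}]$.

\subsection{A worked \texorpdfstring{$r=(2,4)$}{r=(2,4)} example}

\begin{example}
Let $\Lambda(v_2,v_1)=1$, with $P_2=1+zT+T^2$ and $P_1=1+T^4$. Take
$v=4v_1+3v_2$, and let $m(v)=0$ and $m(v_1)>0$. As in
Proposition~\ref{prop:quadratic}, $h_v(m)$ is the coefficient of $x^v$ in
$\Ad_{\Phi_2}(x^{4v_1})/\{4\}$. By \eqref{eq:Ad}, $\Omega_v(m)$ is the
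coefficient of $T^3$ in
\[
 \frac{\{1\}}{\{4\}}\,P_2(t^3T)P_2(tT)P_2(t^{-1}T)P_2(t^{-3}T).
\]
Thus
\[
 \Omega_v(m)
 =z^3+z\Bigl(\frac{\{8\}}{\{2\}}-\frac{\{1\}\{12\}}{\{3\}\{4\}}\Bigr)
 =z\,(t^4+t^2+t^{-2}+t^{-4})+(z^3-z).
\]
By Lemma~\ref{lem:detect}, positivity fails for every real $0<z<1$,
although one exchange degree divides the other. With $z=\zeta+\zeta^{-1}$
the last term is $\zeta^3+2\zeta+2\zeta^{-1}+\zeta^{-3}$, as root
positivity requires. At $t=1$ we obtain $z^3+3z$, in agreement with
\cite{BLM}.
\end{example}

\appendix
\section{Hypotheses and proof dependencies}\label{app}

All seeds satisfy $\widetilde B^T\Lambda=[I_n\mid0]$. We take from
\cite{DM,YY} the existence of $\mathfrak D_S$ and the transport of theta
functions along paths. The other external inputs are as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Theorem~\ref{thm:universal} uses the mutation theorem of \cite{YY},
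only at ordinary vertices, through Lemma~\ref{lem:mutation}. It uses no
positivity theorem. The same is true of Theorem~\ref{thm:every-degree}
for $r\ge3$.
\item The quadratic case also uses root positivity of walls and the
classical wall function $(1-T)^{-4}$. Both enter only in the formula for
$h_3$ in Lemma~\ref{lem:affine}.
\item The cluster fan is used only in the last paragraph of the proof of
Theorem~\ref{thm:quadratic}. The endpoint $Q$ in
Theorem~\ref{thm:every-degree} is a general point of the scattering
diagram, and is not asserted to lie in a cluster chamber.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} H.~Arg\"uz and P.~Bousseau,
\emph{The flow tree formula for Donaldson--Thomas invariants of quivers
with potentials}, Compos. Math. \textbf{158} (2022).

\bibitem{BCDX} L.~Bai, X.~Chen, M.~Ding, and F.~Xu,
\emph{A quantum analog of generalized cluster algebras},
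Algebr. Represent. Theory \textbf{21} (2018); arXiv:1610.09803.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky,
\emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005).

\bibitem{BLM} A.~Burcroff, K.~Lee, and L.~Mou,
\emph{Positivity of generalized cluster scattering diagrams},
arXiv:2503.03719.

\bibitem{CS} L.~Chekhov and M.~Shapiro,
\emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of
arbitrary order and cluster variables}, Int. Math. Res. Not. IMRN (2014).

\bibitem{CFM} M.-W.~Cheung, J.~B.~Fr\'ias-Medina, and T.~Magee,
\emph{Quantization of deformed cluster Poisson varieties},
arXiv:2007.02479.

\bibitem{DM} B.~Davison and T.~Mandel,
\emph{Strong positivity for quantum theta bases of quantum cluster
algebras}, Invent. Math. \textbf{226} (2021).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002).

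\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{GPS} M.~Gross, R.~Pandharipande, and B.~Siebert,
\emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman,
\emph{Wall-crossing structures in Donaldson--Thomas invariants,
integrable systems and mirror symmetry}, in: Homological Mirror Symmetry
and Tropical Geometry, Springer, 2014.

\bibitem{LLRZ} K.~Lee, L.~Li, D.~Rupel, and A.~Zelevinsky,
\emph{Greedy bases in rank 2 quantum cluster algebras},
Proc. Natl. Acad. Sci. USA \textbf{111} (2014).

\bibitem{LLZ} K.~Lee, L.~Li, and A.~Zelevinsky,
\emph{Greedy elements in rank 2 cluster algebras},
Selecta Math. (N.S.) \textbf{20} (2014).

\bibitem{Rupel} D.~Rupel,
\emph{Rank two non-commutative Laurent phenomenon and
pseudo-positivity}, arXiv:1707.02696.

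\bibitem{Tang2} Q.~Tang,
\emph{A note on universal positivity of rank-two quantum greedy
elements}, arXiv:2609.37452.

\bibitem{YY} M.~Yang and H.~Ye,
\emph{Quantum generalized cluster algebras from scattering diagrams},
arXiv preprint, November 2026.

\end{thebibliography}
\end{document}
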